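\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\SLE}{\operatorname{SLE}}
\newtheorem{Prop}{Proposition}
\newtheorem{Lem}{Lemma}
\newtheorem{Cor}{Corollary}

\title{SLE and circular ensembles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend Dub\'edat's triangle formula and Schramm's formula to
$\SLE(\kappa,\rho)$ processes, by means of circular ensembles with
$\beta=8/\kappa$. This gives Schramm's formula for any number of curves. For
the right boundary of $\SLE(\kappa,\rho)$, we compute the passage probability
on a dense set of parameters, which determines it for all $\kappa$ and $\rho$
and settles two questions of Dub\'edat.
\end{abstract}

\section{Introduction}

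Let $\tau_z$ be the time at which a chordal $\SLE_\kappa$ swallows the point
$z$. For $4<\kappa<8$, Dub\'edat \cite{D1} proved that the probabilities of
$\tau_z<\tau_1$, $\tau_z=\tau_1$ and $\tau_z>\tau_1$ are the barycentric
coordinates of $z$, once the half-plane is mapped onto a suitable triangle.
His martingale exists for every $\SLE(\kappa,\rho)$, but the triangle is
bounded only if $\kappa>4$ and $\kappa/2-4<\rho<\kappa/2-2$. He also considered
the probability $F_{\kappa,\rho}(\theta)$ that $e^{i\theta}$ is on the left of
the right boundary of an $\SLE(\kappa,\rho)$ started from $(0,0^+)$. For
$\kappa\le4$ and $\rho=0$, this is Schramm's function
$F_\kappa(\theta)\propto\int_0^\theta\sin^{8/\kappa-2}$ \cite{S}. For
$\kappa>4$ and $\rho=\kappa/2-2$, where a vertex of the triangle goes to
infinity, Dub\'edat found $\theta/\pi$. He asked whether this persists for
$\kappa<4$, and whether $F_{\kappa,\rho}=F_{2\kappa/(\rho+2)}$ in general.

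The case $\rho=2$, which describes two commuting curves, has since been solved
for $\kappa\le4$. The formula was predicted by Gamsa and Cardy \cite{GC}. It was
proved by Beliaev and Johansson Viklund \cite{BJ} for $\kappa=8/3$, and by
Lenells and Viklund \cite{LV} for $\kappa\le4$ and arbitrary starting points.
For more curves, Dub\'edat \cite{D4} derived differential equations of higher
order, and Poncelet \cite{P} treated loop-erased walks. The partial differential
equation for general $\rho$ is discussed in \cite{N}.

Here we show that the two formulas of Schramm and Dub\'edat are the
one-particle cases of a formula for a gas on the circle. The number of particles
is
\begin{equation}\label{nu}
\nu=1+\frac\rho2-\Big(\frac\kappa4-1\Big)_+ .
\end{equation}
When $\nu$ is a positive integer, we get for every $\kappa>0$:
\begin{equation}\label{gap}
F_{\kappa,\rho}(\theta)\propto\int_{[0,\theta]^\nu}
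\prod_{i<j}|\sin(\theta_i-\theta_j)|^{8/\kappa}
\prod_i(\sin\theta_i)^{(8/\kappa-2)_+}\,d\theta_i ,
\end{equation}
normalized by $F_{\kappa,\rho}(\pi)=1$. For $\kappa\ge4$, this is the gap
probability of the circular $\beta$-ensemble with $\beta=8/\kappa$.

To reach other values of $\rho$ we add particles of a second kind, each of
which counts for $-\kappa/4$. Our main result (Proposition~\ref{main}) is an
explicit $(k+j)$-fold integral formula, valid from any starting state, for
$\nu=k-j\kappa/4>0$, with $\kappa$ transcendental if $j\geq1$. These parameters
are dense in the whole range where $F_{\kappa,\rho}$ is not trivial. At the
remaining parameters we obtain $F_{\kappa,\rho}$ as a limit of these integrals
(Proposition~\ref{cont}), though not as a single integral. Both questions of
Dub\'edat have a negative answer: his identity holds only in the two cases known
to him (Corollary~\ref{quest}).

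We first treat two problems that need only one kind of particle.
Proposition~\ref{multi} is Schramm's formula for $n$ commuting curves, for all
$n$, all $\kappa<8$ and all starting points. Proposition~\ref{tri} extends the
barycentric formula for $\P(\tau_z=\tau_1)$, and with it Cardy's formula for SLE,
to $\SLE(\kappa,2n-2)$. Our integrals are of Dotsenko--Fateev type \cite{DF};
earlier uses of such integrals for SLE include \cite{D2,KP,LV}.

\section{$\SLE(\kappa,\rho)$ processes}

Throughout, $\lambda=4/\kappa$. Consider the Loewner chain
$\partial_tg_t=2/(g_t-W_t)$ in $\H$, with force points $O^i$:
$$dW_t=\sqrt\kappa\,dB_t+\sum_i\frac{\rho_i\,dt}{W_t-O^i_t},\qquad
dO^i_t=\frac{2\,dt}{O^i_t-W_t}.$$
There will be either a single weight $\rho>-2$, or several weights $\rho_i\ge2$.
The chain is generated by a continuous curve $\gamma$ that tends to infinity
\cite[Theorem 1.3]{MS}. As long as $W$ stays away from the force points, its law
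is locally absolutely continuous with respect to $\SLE_\kappa$.

Let $z\in\H$, $z_t=g_t(z)$ and $\theta_t=\arg(z_t-W_t)$. Suppose that
$\kappa<8$. Then force points of weight at least $2$ are not hit at positive
times, and a.s.\ $z\notin\gamma$. As $t\nearrow\tau_z$, $\theta_t$ tends to $\pi$
if $z$ is on the left of $\gamma$, and to $0$ if it is on the right, by the
harmonic measure argument of \cite{S}.

Now let $\kappa>0$ be arbitrary, with one force point $O_t\ge W_t$. Put
$$b=\frac{O_t-W_t}{|z_t-O_t|},\qquad\varphi=\arg(z_t-O_t),\qquad
Q=|e^{i\varphi}+b|^2 .$$
The harmonic measure from $z$ of the unswallowed part of $(O_0,\infty)$ is
$1-\varphi_t/\pi$. It has a positive limit exactly when the component of $z$ in
$\H\setminus\gamma$ borders an interval of $(O_0,\infty)$. So
$$E=\{\varphi_t\to\pi\text{ as }t\nearrow\tau_z\}$$
is the event that $z$ is on the left of the right boundary, and
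$F_{\kappa,\rho}(\theta)$ is $\P(E)$ for the starting state
$(b,\varphi)=(0,\theta)$. For $\kappa\le4$, $E$ means that $z$ is on the left of
$\gamma$. For $\kappa>4$ and $\rho\ge\kappa/2-2$, it means that $z$ is swallowed,
that is, $\tau_z<\tau_1=\infty$ if $(W_0,O_0)=(0,1)$. If $\rho\le\kappa/2-4$, the
curve fills $(O_0,\infty)$ and $\P(E)=1$. The remaining range is $\nu>0$.

We use the clocks $ds=d\varphi/\sin\varphi$ and, while $b>0$,
$du=dt/(O_t-W_t)^2$. It\^o's formula gives $ds=2b\,du/Q$ and, with $B'$, $B''$
standard Brownian motions,
\begin{align}
db&=\tfrac12\big((3+\rho)Q-1+b^2\big)ds+\sqrt{\kappa bQ/2}\,dB'_s,\label{sde1}\\
d\log b&=\Big(\rho+3-\frac\kappa2+\frac{b^2-1}{Q}\Big)du+\sqrt\kappa\,dB''_u.
\label{sde2}
\end{align}

\begin{Lem}\label{end}
Let $\nu>0$. Almost surely, $b$ is unbounded outside $E$. On $E$, one has
$\theta_t\to\pi$ if $\kappa\le4$, and $\liminf Q=0$ if $\kappa>4$.
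\end{Lem}

\begin{proof}
Outside $E$, the total $s$-time is finite and $Q\ge\sin^2\varphi$ is bounded
below. Moreover $d\log|z_t-O_t|=-(b+\cos\varphi)ds$ and
$dt=\frac12bQ|z_t-O_t|^2ds$. If $b$ were bounded, $\tau_z$ would be finite with
$|z_t-W_t|$ bounded below, which is absurd.

On $E$, only the case $\kappa>4$ needs an argument. The total $s$-time is
infinite. If $\liminf Q>0$, there is $\delta>0$ such that either $b\le1-\delta$
eventually, or $b\ge1+\delta$ eventually. In the first case \eqref{sde1} shows
that, for large $K$, the bounded process $e^{Kb}$ has a bounded diffusion
coefficient and a drift bounded below by a positive constant. This cannot last
forever. In the second case $ds\le C\,du/b$, so the total $u$-time is infinite.
Eventually $b\cos\varphi\le-1$, and then the drift in \eqref{sde2} is at least
$2\nu$. Hence $b$ grows exponentially in $u$ and the total $s$-time is finite, a
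contradiction.
\end{proof}

\section{Coulomb gas martingales}\label{CG}

Give the charge $-1/2$ to $W$, the charge $-\rho_i/4$ to $O^i$, and charges
$q_\alpha$ to some further points $\zeta_\alpha$. Let $\Phi$ be the product of
$(\zeta-\zeta')^{2\lambda qq'}$ over the pairs of charged points that contain at
least one $\zeta_\alpha$. Let $\LL$ be the generator of the motion in which all
points but $W$ follow the field $v(\zeta)=2/(\zeta-W)$. Direct differentiation
gives the classical identity
\begin{equation}\label{bpz}
\LL\Phi+\sum_\alpha h(q_\alpha)v'(\zeta_\alpha)\Phi=0,\qquad
h(q)=\lambda q^2+(1-\lambda)q .
\end{equation}
Note that $h(1)=h(-1/\lambda)=1$ and $h(0)=h(1-1/\lambda)=0$.

Integrate the points with $h=1$ along paths that end at marked points. Their
terms $\partial_\alpha(v(\zeta_\alpha)\Phi)$ in \eqref{bpz} are exactly those
produced when the paths are transported by $v$. So if all other $\zeta_\alpha$
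have $h=0$, the integral is annihilated by $\LL$ and defines a local martingale.
With one force point, the holomorphic solutions depending only on
$w=(z-W)/(O-W)$ are those of \cite[Proposition 3]{D1}:
\begin{equation}\label{psi}
\Psi'(w)\propto w^{-\lambda}(1-w)^{\lambda(n+1)-2},\qquad n=1+\rho/2 .
\end{equation}

Unit charges on a common simple path are always integrated in their order along
it, with branches chosen by continuity. The path may then be deformed among
simple paths. Since $2\lambda>0$, strands may also be brought together in the
limit. The next fact is familiar from the quantum group approach to these
integrals (see \cite{KP}).

\begin{Lem}\label{loop}
Let $\ell$ be a simple loop with a base point, surrounding points
$x_1,\dots,x_m$, not necessarily distinct. Let $f$ be holomorphic inside $\ell$
and continuous up to $\ell$. If $p>m$, the ordered integral over $\ell$ of
$$\prod_{i<i'\le p}(t_{i'}-t_i)^{2\lambda}\prod_{i\le p}f(t_i)
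\prod_{a\le m}(t_i-x_a)^{-\lambda}\,dt_i$$
vanishes.
\end{Lem}

\begin{proof}
For $m=0$, contract the loop. Otherwise, by analyticity in $\lambda$ and
continuity in $x$, assume that $\lambda<1$ and that the $x_a$ are distinct. Split
$\ell$ into $m$ loops, one for each $x_a$. In every resulting term, some loop
carries at least two charges, and the charges on the other loops can be absorbed
in $f$. So we may take $m=1$.

Collapse $\ell$, oriented counterclockwise, onto the two sides of an arc ending
at $x_1$, and number the charges along this arc starting from $x_1$. Moving the
$r$-th charge from the first side to the second multiplies the integrand by
$-e^{-2i\pi\lambda}e^{2i\pi\lambda(r-1)}$, whatever the sides of the others.
Summing over sides gives the factor
$\prod_{r=1}^p(1-e^{2i\pi\lambda(r-2)})=0$.
\end{proof}

\section{Circular ensembles}

\subsection{Schramm's formula for $n$ curves}

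Let $\kappa<8$ and $x_1\ge\dots\ge x_n$. Let $\gamma_k$ be the SLE started from
$x_k$, with force points of weight $2$ at $x_1,\dots,x_{k-1}$ on its right and at
$x_{k+1},\dots,x_n$ on its left. This is the law of the $k$-th of $n$ commuting
SLEs aiming at infinity \cite{D3}.

Suppose first that $z=e^{i\theta}$ and that all $|x_a|<1$. Let $\mu$ be the
circular Jacobi ensemble, that is, the probability measure on
$(\theta-2\pi,\theta)^n$ with density proportional to
$$\prod_{i<i'}|t_i-t_{i'}|^{2\lambda}\prod_i|t_i-z|^{2\lambda-2},\qquad
t_i=e^{i\psi_i}.$$
Let $N$ be the number of $\psi_i$ in $(-\theta,\theta)$, and set
\begin{equation}\label{Ul}
U_l(z;x)=\prod_a(1-x_a/z)^{1-\lambda}\int_{\{N=l\}}
\prod_{i,a}(1-x_a/t_i)^{-\lambda}\,d\mu .
\end{equation}
Up to a constant, this is the integral of $\Phi$ with the charge $1-1/\lambda$ at
$z$ and $n$ unit charges. Of these, $l$ are on a path from $\bar z$ to $z$ passing
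to the right of all the $x_a$, and $n-l$ are on a path from $z$ to $\bar z$
passing to their left. In this form $U_l$ extends to a real analytic function on
$\H\times\R^n$, invariant under real translations and dilations. It gives a local
martingale for each $\gamma_k$.

We claim that
\begin{equation}\label{sum}
U_0+\dots+U_n=1 .
\end{equation}
We use three facts on the Jack polynomials $P_\pi$ of parameter $1/\lambda$ and
their dual basis $Q_\pi$ \cite[Chapters 12--13]{F}. Write
$[c]_\pi=\prod_{(r,r')\in\pi}(c+r'-1-\lambda(r-1))$. The first fact is the Cauchy
identity $\prod(1-\xi_ay_i)^{-\lambda}=\sum Q_\pi(\xi)P_\pi(y)$. The second is
the Jack polynomial extension of the Morris integral,
$$\int P_\pi(z/t_1,\dots,z/t_n)\,d\mu=P_\pi(1^n)\,[1-\lambda]_\pi/[\lambda n]_\pi .$$
The third is the binomial formula
$\sum Q_\pi(\xi)P_\pi(1^n)[c]_\pi/[\lambda n]_\pi=\prod_{a\le n}(1-\xi_a)^{-c}$.
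Taking $\xi=x/z$ and $c=1-\lambda$ gives \eqref{sum} for small $x$, hence for all
$x$.

\begin{Lem}\label{bound}
The functions $U_l(i;\cdot)$ are bounded. Let $R>2$. If more than $l$ of the $x_a$
exceed $R$, or if more than $n-l$ of them are below $-R$, then
$|U_l(i;x)|\le CR^{1-2\lambda}$.
\end{Lem}

\begin{proof}
Constants depend only on $n$ and $\kappa$, and $\langle t\rangle=\max(1,|t|)$.
For $p\ge0$, choose $r_p\in[4^p,2\cdot4^p]$ so that $\pm r_p$ are at distance at
least $c4^p$ from all the $x_a$. Deform the right path into a path of bounded
length, crossing $\R$ at $r_0$ and passing through $1+i$, with finitely many
loops inserted at $1+i$. The $p$-th loop follows the ray of argument $\pi/4$ up to
the scale $4^p$, goes around the interval $(r_{p-1},r_p)$, and returns. Treat the
left path symmetrically. On all these pieces we can ensure that
$|t-x_a|\ge c\max(\langle t\rangle,\langle x_a\rangle)$.

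Expand the integral according to the number of charges on each piece. By
Lemma~\ref{loop}, a term vanishes if some loop carries more charges than it
surrounds points. There are boundedly many other terms. In each of them, number
the charges so that $t_a$ is either on the loop surrounding $x_a$ or on one of
the two bounded paths. Then $\langle t_a\rangle\le C\langle x_a\rangle$, so that
$$|t_a-t_{a'}|^2\le C\,|t_a-x_{a'}|\,|t_{a'}-x_a|.$$
These factors therefore cancel, and
$$|\Phi|\le C\prod_a\langle x_a\rangle^{1-2\lambda}|t_a-i|^{2\lambda-2}.$$
As $2\lambda>1$, the integral of the $a$-th factor is $O(1)$ on a loop, and
$O(\langle x_a\rangle^{1-2\lambda})$ on a bounded path. The right loops carry at
most $l$ charges. So if more than $l$ points exceed $R$, one of them has its
charge on a bounded path. The other case is symmetric.
\end{proof}

Now run $\gamma_k$, and normalize at each time so that $z_t=i$. If $z$ is on the
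left of $\gamma_k$, then $W_t$ and the $k-1$ force points on its right tend to
$+\infty$, so $U_l\to0$ for $l<k$. If $z$ is on the right, then $U_l\to0$ for
$l\ge k$ in the same way. By \eqref{sum} and optional stopping, we obtain:

\begin{Prop}\label{multi}
For $0<\kappa<8$, $1\le k\le n$ and any starting points,
$$\P(z\text{ is on the left of }\gamma_k)=\sum_{l\ge k}U_l(z;x).$$
In particular, if all $x_a=0$, this is the probability that the $k$-th smallest
of $\theta_1,\dots,\theta_n$ is less than $\arg z$, where the $\theta_i$ have
density on $(0,\pi)^n$ proportional to
$$\prod_{i<j}|\sin(\theta_i-\theta_j)|^{8/\kappa}\prod_i(\sin\theta_i)^{8/\kappa-2}.$$
\end{Prop}

For $\kappa=4$ and $n=k=2$ this gives $(\theta^2-\sin^2\theta)/\pi^2$, in
agreement with \cite{GC}.

\subsection{The triangle formula}

Let $4<\kappa<8$, and consider an $\SLE(\kappa,2n-2)$ started from $0$ with its
force point $o\le0$ on the \emph{left}. For $z=o+re^{i\varphi}$, put $x=-o/r$ and
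$y=(1-o)/r$. With $t_i=e^{i\psi_i}$ and principal branches, define
\begin{multline*}
T=c\,(y-x)^{1-\lambda}y^{(n-1)(1-\lambda)}\\
\times\int_{|\psi_i|<\pi-\varphi}\prod_{i<i'}|t_i-t_{i'}|^{2\lambda}
\prod_{i=1}^n t_i^{\lambda-1}(1+y/t_i)^{2\lambda-2}(1+x/t_i)^{-\lambda}d\psi_i ,
\end{multline*}
where $c>0$ is such that $T=1$ at $(x,y,\varphi)=(0,1,0)$.

\begin{Prop}\label{tri}
For $z\in\H\cup(1,\infty)$, one has $\P(\tau_z=\tau_1)=T$.
\end{Prop}

For $n=1$, $T$ is the barycentric coordinate of \cite[Proposition 1]{D1}. For
real $z$, the proposition gives the law of the first point of $[1,\infty)$ hit by
$\gamma$, which is Cardy's formula for this process.

\begin{proof}
Assume $n\ge2$. Up to a constant, $T$ is the integral of $\Phi$ with the charge
$1-1/\lambda$ at the point $1$, and $n$ unit charges on the left path from $z$ to
$\bar z$. So it gives a local martingale.

It is clearly bounded for $y\ge2$. For $y\le2$, let $d=y-x$ and
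$\delta_i=|1+t_i|$. Both $|x+t_i|$ and $|y+t_i|$ are at least $\delta_i/2$, and
one of them is at least $d/2$. The $i$-th factor of the last product is thus at
most
\begin{equation}\label{dom}
C\min\big(\delta_i^{\lambda-2},\
\delta_i^{2\lambda-2}d^{-\lambda}+\delta_i^{-\lambda}d^{2\lambda-2}\big),
\end{equation}
whose integral is $O(d^{\lambda-1})$. By symmetry, suppose that $\delta_1$ is the
smallest of the $\delta_i$. The interaction is then at most
$C\prod_{i>1}\delta_i^{2\lambda}$, and $\delta_i^{3\lambda-2}$ is integrable.
Hence $T$ is bounded.

The force pushes $W$ to the right, so $\tau_1<\infty$. At time
$\tau_1\wedge\tau_z$ we have $W\neq O$, and there are three cases.
\begin{itemize}
\item If $\tau_1<\tau_z$, then $d\to0$ while the integral stays bounded. So
$T\to0$.
\item If $\tau_z<\tau_1$, then $\varphi\to0$, $x\to1$, and $y$ has a limit greater
than $1$. For $\varphi=0$ and $y>x>1$, the integral vanishes by Lemma~\ref{loop},
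the force point counting for $n-1$ points. By dominated convergence, $T\to0$.
\item If $\tau_z=\tau_1$, then $(z_t-W_t)/(g_t(1)-W_t)\to1$, by
\cite[Section 4]{D1} and absolute continuity. That is, $d\to0$ and
$|e^{i\varphi}-y|=o(d)$. Rescale the angle from $-1$ to $t_1$ by $d$. By
\eqref{dom} and dominated convergence, $T$ has the same limit along all such
sequences of states. For $(x,y,\varphi)=(1-d,1,0)$ we have $T=1$, by \eqref{sum}
with $n-1$ of the points at the origin. So $T\to1$.
\end{itemize}
Optional stopping concludes the proof.
\end{proof}

\section{Fractional numbers of particles}

We return to one force point on the right, with $\kappa>0$ and $\nu>0$. Put
$n=1+\rho/2$ and $\eta=(\lambda-1)_+$, and suppose that
\begin{equation}\label{hyp}
\nu=k-j\kappa/4,\qquad k\ge1,\ j\ge0\text{ integers},\qquad
\kappa\text{ transcendental if }j\ge1 .
\end{equation}
Normalize so that $O=0$, $W=-b$ and $z=e^{i\varphi}$. Put the charge
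$\eta/\lambda$ at $z$, $k$ unit charges $e^{i\psi_i}$ on the arc from $\bar z$ to
$z$ through $1$, and $j$ charges $-1/\lambda$ at points $e^{\sigma_a}$ of the
positive half-line. Let
$$\Delta=\frac{\prod_{i<i'}\big|2\sin\frac{\psi_i-\psi_{i'}}2\big|^{2\lambda}
\prod_{a<a'}\big|2\sinh\frac{\sigma_a-\sigma_{a'}}2\big|^{2/\lambda}}
{\prod_{i,a}\big(2\sinh\frac{\sigma_a-i\psi_i}2\big)^2}.$$
By \eqref{hyp} the pure powers of the variables cancel, and the integral of $\Phi$
is a constant multiple of
\begin{equation}\label{I}
\begin{split}
I(b,\varphi)=(1+be^{-i\varphi})^{-\eta}\int_{(-\varphi,\varphi)^k\times\R^j}\Delta\,
&\prod_{i=1}^k\Big(2\sin\frac{\varphi-\psi_i}2\Big)^{2\eta}
(1+be^{-i\psi_i})^{-\lambda}d\psi_i\\
\times&\prod_{a=1}^j\Big(2\sin\frac{\varphi+i\sigma_a}2\Big)^{-2\eta/\lambda}
(1+be^{-\sigma_a})\,d\sigma_a .
\end{split}
\end{equation}
A large $|\sigma_a|$ contributes a factor at most
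$Ce^{-(n+1)|\sigma_a|}(1+be^{-\sigma_a})$, which is integrable. But if $j\ge1$,
the two contours cross at the point $1$, and there the integral does not converge
absolutely. We take its finite part, as defined in the next subsection.

\begin{Prop}\label{main}
Under \eqref{hyp}, $I(0,\pi)\ne0$, and from any starting state $(b,\varphi)$,
$$\P(E)=\frac{I(b,\varphi)}{I(0,\pi)}.$$
In particular, $F_{\kappa,\rho}(\theta)=I(0,\theta)/I(0,\pi)$.
\end{Prop}

For $j=0$ and $b=0$ this is \eqref{gap}.

\subsection{Crossing contours}

Let $S$ index a set of variables $x_\alpha$. Of these, $k$ are of the form $i\psi$,
with $q_\alpha=1$ and $\partial_\alpha=-i\partial_\psi$, and $j$ are of the form
$\sigma$, with $q_\alpha=-1/\lambda$ and $\partial_\alpha=\partial_\sigma$. The
singular part of $\Delta$ is
$$D_S=\prod|\psi_i-\psi_{i'}|^{2\lambda}\prod|\sigma_a-\sigma_{a'}|^{2/\lambda}
\prod(\sigma_a-i\psi_i)^{-2},$$
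which is homogeneous of degree $d_S=\lambda k(k-1)+j(j-1)/\lambda-2kj$. We extend
it to a distribution on $\R^S$ by induction on $S$, in the manner of Epstein and
Glaser \cite{EG}.

If $kj=0$, $D_S$ is a continuous function. If $k=j=1$, with $x_\alpha=i\psi$ and
$x_\beta=\sigma$, we set
$$D_S=\frac1{1-\lambda}(\partial_\alpha+\lambda\partial_\beta)\frac1{\sigma-i\psi}$$
in the sense of distributions. In all other cases $d_S$ is not an integer. Near a
point of $\R^S\setminus\{0\}$ whose vanishing coordinates form the set $T$, we
set
\begin{equation}\label{fac}
D_S=R\cdot D_T\otimes D_{S\setminus T}.
\end{equation}
Here $R$, the product of the factors linking $T$ to $S\setminus T$, is smooth,
and $D_{S\setminus T}$ is continuous. These definitions agree on overlaps, because
$D_T$ itself satisfies \eqref{fac}. They give a homogeneous distribution on
$\R^S\setminus\{0\}$. Its degree is not an integer, so it has a unique homogeneous
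extension to $\R^S$ \cite[Theorem 3.2.3]{H}.

For $v$ holomorphic near $0$, let
$$A_v=\sum_\alpha v(x_\alpha)\partial_\alpha-2\lambda\sum_{\alpha<\beta}
q_\alpha q_\beta\frac{v(x_\alpha)-v(x_\beta)}{x_\alpha-x_\beta}.$$
Then $A_vD_S=0$ wherever $D_S$ is a continuous function.

\begin{Lem}\label{ward}
Near the origin,
$A_vD_S=v(0)\sum(\partial_\alpha+\lambda\partial_\beta)M_S^{\alpha\beta}$. The sum
is over pairs with $q_\alpha=1$, $q_\beta=-1/\lambda$, and $M_S^{\alpha\beta}$ is
the tensor product of the Dirac mass at $x_\alpha=x_\beta=0$ with a distribution
in the other variables.
\end{Lem}

\begin{proof}
Expanding $v$ in a power series, we may take $v=x^m$. Suppose first that $k=j=1$.
As $(\partial_\alpha+\partial_\beta)(\sigma-i\psi)^{-1}=2\pi\delta$, the case $m=0$
holds with $M_S=2\pi\delta/(1-\lambda)$. The case $m=1$ is Euler's relation. For
$m\ge2$, $A_vD_S$ is supported at the origin and homogeneous of degree $m-3>-2$,
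so it is zero.

For larger $S$ with $kj\neq0$, define $M_S^{\alpha\beta}$ away from the origin by
\eqref{fac}, with $D_T$ replaced by $M_T^{\alpha\beta}$ if $\alpha,\beta\in T$,
and by $0$ otherwise. This is a Dirac mass times a homogeneous distribution of
degree $d_S+2$ in the other variables, and we extend the latter as before. By the
Leibniz rule, $A_vD_S=R\cdot(A_vD_T)\otimes D_{S\setminus T}$ away from the
origin. Also $(\partial_\alpha+\lambda\partial_\beta)R=0$ when
$x_\alpha=x_\beta=0$. So the identity holds away from the origin, by induction.
The difference of its two sides is supported at the origin and homogeneous of
non-integer degree. Hence it vanishes.
\end{proof}

To define \eqref{I}, let the $\sigma_a$ range over $[-\infty,\infty]$ and take a
finite partition of unity. We choose it so that, on each piece, a set $T$ of
variables is close to $0$ and the others are bounded away from $0$ and from those
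in $T$. Apply $D_T$ in the variables of $T$, and integrate the others as usual. By
\eqref{fac}, the result does not depend on the partition. It is bounded by a
finite sum of absolutely convergent integrals, over the variables outside $T$, of
a $C^p$ norm in the variables of $T$. In all the estimates below, the integrand
degenerates only away from the crossing, and derivatives in the variables of $T$
cost only constants. So we may estimate and pass to limits as for an ordinary
integral.

Integration by parts also remains valid. In the coordinates
$x_\alpha=\log\zeta_\alpha$, write the integrand as $fD_S$. Near the crossing, $f$
is a product of factors
$$\Big(\frac{2\sinh((x_\alpha-x_\beta)/2)}{x_\alpha-x_\beta}\Big)^{2\lambda q_\alpha q_\beta}
\qquad\text{and}\qquad H(x_\alpha)^{q_\alpha},$$
with the same function $H$ for all $\alpha$. It follows that
$(\partial_\alpha+\lambda\partial_\beta)f=0$ at $x_\alpha=x_\beta=0$, for the pairs
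in Lemma~\ref{ward}. (This is the condition on deformed symmetric functions in
\cite{SV}.) The distribution $\sum\partial_\alpha(v(x_\alpha)fD_S)$ differs from
the formally computed divergence by $fA_vD_S$, and by the lemma this term has
integral zero. So the crossing contributes nothing.

We use this for three kinds of vector fields in the plane, treating the two ends
$z$ and $z^*=\bar z$ of the arc as independent variables. Fields that vanish near
$1$ show that the arc may be deformed away from $1$. The field $\zeta$ shows that
the integral is homogeneous of degree $0$ in $(W,z,z^*)$. The field
$2/(\zeta-W)+2/W$, which is the Loewner field in the frame where $O=0$, shows that
the conclusions of Section~\ref{CG} hold. As $I$ is smooth up to $b=0$, the process
$I(b_t,\varphi_t)$ is a local martingale.

\subsection{Boundary values}

Let $Z=I(0,\pi)$. Close the arc by moving $z^*$ clockwise until it reaches $z$. We
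claim that the integral then equals $Z$ for every $W$ inside the contour. It is an
analytic function of $\xi=W/z$ near $0$, with value $Z$ at $0$, and it is
annihilated by $\LL$. By \eqref{psi} with $w=1-1/\xi$, the derivative of a
non-constant solution is of order $\xi^{-\lambda n}$ at $0$. Since $n>0$, our
solution is constant, which proves the claim.

As $\varphi_t$ increases, we need only consider $\varphi\ge\varphi_0>0$. On the
arc, $|1+be^{-i\psi}|^2\ge Q$. Hence $I$ is bounded on $\{Q\ge1/100\}$, and
$$I=O(b^{-\eta-\lambda k+j})=O(b^{-\lambda\nu})\qquad\text{as }b\to\infty .$$
The rest depends on $\kappa$.

\begin{itemize}
\item {\bf Case $\kappa>4$}

Here $\eta=0$, and $|1+be^{-i\psi}|^{-\lambda}\le C|1+e^{-i\psi}|^{-\lambda}$,
which is integrable. So $I$ is bounded and continuous on
$[0,\infty)\times[\varphi_0,\pi]$. As $I(b,\pi)=Z$ for $b<1$, we get $I\to Z$ when
$Q\to0$.

\item {\bf Case $\kappa<4$}

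Suppose that $d=\sqrt Q<1/10$, and recall that $\theta=\arg(z-W)$. Close the
contour with the left arc $\Gamma$ of the circle $|t-W|=d$, of length
$2d(\pi-\theta)$. The closed contour surrounds $W$ and $0$. So $Z-I$ is the
contribution of the configurations with at least one charge on $\Gamma$. For such
a charge,
$$\int_\Gamma|t-z|^{2\lambda-2}|t-W|^{-\lambda}|dt|
\le Cd^{\lambda-1}(\pi-\theta)^{2\lambda-1}.$$
On the whole contour $|t-z|\le2|t-W|$. The weight of each other unit charge is
therefore at most $C|t-W|^{\lambda-2}$, which has a bounded integral since
$\lambda>1$. The prefactor in \eqref{I} has modulus $d^{1-\lambda}$. Thus
$$|I-Z|\le C(\pi-\theta)^{2\lambda-1},$$
and $I$ is bounded. If $\theta\to\pi$ with $d\ge1/10$, then $\varphi\to\pi$ and
$\limsup b<1$, so $I\to Z$ by continuity. Hence $I\to Z$ whenever $\theta\to\pi$.

\item {\bf Case $\kappa=4$}

Here $j=0$, and Proposition~\ref{main} is contained in Proposition~\ref{multi}.
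\end{itemize}

In the first two cases, Lemma~\ref{end} shows that the bounded martingale
$I(b_t,\varphi_t)$ converges to $Z\mathbf 1_E$. Therefore
\begin{equation}\label{ZP}
I(b,\varphi)=Z\,\P(E).
\end{equation}

\subsection{The normalizing constant}

It remains to prove that $Z\ne0$. This is clear if $j=0$, so let $j\ge1$. We use
$W$ as a probe, as in Teschner's argument \cite{T}. For $1\le m\le k$, put
$q=m+\eta/\lambda$ and
\begin{multline*}
J_m(b)=\int_{(-\pi,\pi)^{k-m}\times\R^j}\Delta\,
\prod_i\Big(2\cos\frac{\psi_i}2\Big)^{2\lambda q}(1+be^{-i\psi_i})^{-\lambda}d\psi_i\\
\times\prod_a\Big(2\cosh\frac{\sigma_a}2\Big)^{-2q}(1+be^{-\sigma_a})\,d\sigma_a .
\end{multline*}
This function is analytic at $0$ and continuous on $[0,1]$, and $J_k(0)>0$.

Up to a constant, $G=(1-b)^{-\lambda q}J_m$ is the integral of $\Phi$ with the
charge $q$ at $z=-1$. That integral is homogeneous of degree $-h(q)$ in $(W,z)$,
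so \eqref{bpz} becomes
$$G''+\lambda\Big(\frac nb-\frac1{1-b}\Big)G'-\frac{\lambda h(q)}{b(1-b)^2}\,G=0 .$$
Hence
$$J_m(b)=J_m(0)\;{}_2F_1(-\lambda q,\ \lambda n+\lambda-1-\lambda q;\ \lambda n;\ b).$$
By Gauss's formula, the value of this hypergeometric function at $1$ is
$$\frac{\Gamma(\lambda n)\Gamma(2\lambda q+1-\lambda)}
{\Gamma(\lambda n+\lambda q)\Gamma(\lambda q+1-\lambda)}>0 .$$
So if $J_m$ vanishes at $0$ or at $1$, it vanishes identically.

Suppose that $Z=0$. By \eqref{ZP} and homogeneity, the integral with $W=0$, $z=-1$
and $z^*=e^{-i(\pi-\varepsilon)}$ vanishes for all small $\varepsilon>0$.
Differentiate in $\varepsilon$, divide by $\varepsilon^{2\eta}$, and let
$\varepsilon\to0$. This gives $J_1(0)=0$.

Now assume that $J_m\equiv0$ with $m<k$. Let $A=2\lambda q$. Both $A$ and
$A-\lambda$ are positive and irrational. Let $r$ be the integer with
$A+1-\lambda<r<A+2-\lambda$. Differentiate $J_m$ $r$ times and let $b\nearrow1$.
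The terms in which every factor $(1+be^{-i\psi_i})^{-\lambda}$ is differentiated
fewer than $r$ times stay bounded. In each other term, a single charge receives all
the derivatives and concentrates at distance of order $1-b$ from $-1$. Rescaling
this charge, dominated convergence shows that
$(1-b)^{r+\lambda-A-1}J_m^{(r)}(b)$ tends to a nonzero multiple of
$$J_{m+1}(1)\int_\R\frac{|x|^A\,dx}{(1+ix)^{\lambda+r}}
=2J_{m+1}(1)\cos\frac{\pi(A+1)}2\;B(A+1,\lambda+r-A-1).$$
The cosine is not zero, so $J_{m+1}\equiv0$. By induction $J_k\equiv0$, a
contradiction. This proves Proposition~\ref{main}.\qed

\section{General parameters}

\subsection{Continuity}

For transcendental $\kappa$, the positive numbers $k-j\kappa/4$ are dense in
$(0,\infty)$. The next result therefore determines $\P(E)$, and in particular
$F_{\kappa,\rho}$, for all parameters.

\begin{Prop}\label{cont}
For a fixed starting state, $\P(E)$ is continuous in $(\kappa,\rho)$ on each of the
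sets $\{\kappa\le4,\ \nu>0\}$ and $\{\kappa>4,\ \nu>0\}$. Hence, at every point of
either set,
$$\P(E)=\lim I(b,\varphi)/I(0,\pi),$$
along any sequence of parameters in that set which satisfy \eqref{hyp} and tend to
$(\kappa,\rho)$.
\end{Prop}

\begin{proof}
Fix $(\kappa,\rho)$ and $\varepsilon>0$. We look for open sets of states $G_0$ and
$G_1$ such that, for all nearby parameters, $\P(E)\le\varepsilon$ from $G_0$ and
$\P(E)\ge1-\varepsilon$ from $G_1$.

For large $b$, the drift in \eqref{sde2} is close to $\rho+4-\kappa/2>0$. So from
$G_0=\{b>M\}$, with $M$ large, $b$ stays large and grows exponentially in $u$ with
probability at least $1-\varepsilon$. The total $s$-time is then finite, and $E$
fails.

For $\kappa\le4$, $F_\kappa'$ is bounded. It\^o's formula for $F_\kappa(\theta_t)$
gives
\begin{equation}\label{duh}
\P(E)=F_\kappa(\theta_0)-\frac\rho2\,\E\int_0^{\tau_z}F_\kappa'(\theta_t)\,d\varphi_t .
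\end{equation}
As $\varphi_0\ge\theta_0$, we get $1-\P(E)\le C(\pi-\theta_0)$. We take
$G_1=\{\theta>\pi-\delta\}$.

For $\kappa>4$, normalize \eqref{psi} so that $\Psi(w)\sim(-iw)^{1-\lambda}$ at $0$.
Then $\Re\Psi$ is comparable to $|w|^{1-\lambda}$ on a half-disk
$|w|\le r_0<1$. So $|w_t|$ reaches $r_0$ with probability at most
$C|w_0|^{1-\lambda}$. If it does not, then $b=1/|w-1|$ is bounded, and $E$ holds by
Lemma~\ref{end}. Since $|w|=\sqrt Q/b$, we take $G_1=\{Q<\delta\}$. All these
constants are locally uniform in the parameters.

The process $Y=O-W$ is $\sqrt\kappa$ times a Bessel process of dimension
$1+2(\rho+2)/\kappa$, and $O_t-O_0=2(Y_t-Y_0+\sqrt\kappa B_t)/(\rho+2)$. So the law
of $(W,O)$ is continuous in the parameters, for locally uniform convergence of
paths. Entering $G_0$, or $G_1$, before $\tau_z$ is an open event. By
Lemma~\ref{end}, $G_1$ is entered a.s.\ on $E$, and $G_0$ a.s.\ outside $E$. Let
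$\P'$ be the law with parameters tending to $(\kappa,\rho)$. The Markov property
gives
$$\liminf\P'(E)\ge(1-\varepsilon)\P(E),\qquad
\liminf\P'(E^c)\ge(1-\varepsilon)\P(E^c).$$
Let $\varepsilon\to0$.
\end{proof}

\subsection{Two questions of Dub\'edat}

Schramm's functions all take the value $1/2$ at $\pi/2$. Both questions at the end
of \cite{D1} are thus answered by the following statement.

\begin{Cor}\label{quest}
For all $\kappa>0$ and $\rho>-2$, $F_{\kappa,\rho}(\pi/2)-1/2$ has the sign of
$1-\nu$. Hence $F_{\kappa,\rho}=F_{2\kappa/(\rho+2)}$ if and only if $\kappa\le4$
and $\rho=0$, or $\kappa\ge4$ and $\rho=\kappa/2-2$.
\end{Cor}

\begin{proof}
For $\kappa\le4$, use \eqref{duh}. For $\nu\le0$, $F_{\kappa,\rho}\equiv1$. For
$\kappa>4$ and $\nu>0$, consider the one-particle function
$U=\frac1{2\pi}\int_{-\varphi}^\varphi(1+be^{-i\psi})^{-\lambda}d\psi$. For $b>0$ it
satisfies
$$b\,\partial_bU=-\tfrac1\pi\Im(1+be^{-i\varphi})^{-\lambda}<0 .$$
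By \eqref{sde1}, the drift of $U(b_t,\varphi_t)$ is $(\nu-1)Q\,\partial_bU\,ds$.
This bounded sub- or supermartingale converges, and its limit is $\mathbf 1_E$ by
Lemma~\ref{end}. So $F_{\kappa,\rho}(\theta)-\theta/\pi$ has the sign of $1-\nu$.
\end{proof}

For instance, on the line $\rho=\kappa/2-2$, the value at $\kappa=2$ is
$$F_{2,-1}(\theta)=\frac{\theta+\sin\theta}\pi .$$
Indeed, one checks from \eqref{sde1} that $(\theta+(1-b)\sin\varphi/Q)/\pi$ is a
local martingale for these parameters. The second term in the bracket is at most
$\sin\theta$ in absolute value, so this martingale is bounded and converges to
$\mathbf 1_E$.

Finally, let $\kappa\ge4$ and let $\nu\to\infty$ through integers. By \eqref{gap}
and the convergence of the circular ensembles \cite{KS},
$F_{\kappa,\rho}(\pi-\pi L/\nu)$ tends to the probability that the
$\mathrm{Sine}_{8/\kappa}$ process, normalized to have unit density, has no point
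in $[0,L]$.

\begin{thebibliography}{99}

\bibitem{BJ} D. Beliaev, F. Johansson Viklund, Some remarks on SLE bubbles and
Schramm's two-point observable, arXiv:1012.5206.

\bibitem{DF} V. S. Dotsenko, V. A. Fateev, Conformal algebra and multipoint
correlation functions in 2D statistical models, Nucl. Phys. B 240 (1984).

\bibitem{D1} J. Dub\'edat, SLE and triangles, Electron. Comm. Probab. 8 (2003),
arXiv:math/0212008.

\bibitem{D2} J. Dub\'edat, Euler integrals for commuting SLEs, J. Stat. Phys. 123
(2006).

\bibitem{D3} J. Dub\'edat, Commutation relations for Schramm--Loewner evolutions,
Comm. Pure Appl. Math. 60 (2007).

\bibitem{D4} J. Dub\'edat, SLE and Virasoro representations: fusion,
arXiv:1401.1167.

\bibitem{EG} H. Epstein, V. Glaser, The role of locality in perturbation theory,
Ann. Inst. H. Poincar\'e A 19 (1973).

\bibitem{F} P. J. Forrester, \emph{Log-gases and random matrices}, Princeton
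University Press, 2010.

\bibitem{GC} A. Gamsa, J. Cardy, The scaling limit of two cluster boundaries in
critical lattice models, arXiv:math-ph/0509004.

\bibitem{H} L. H\"ormander, \emph{The analysis of linear partial differential
operators I}, Springer, 1983.

\bibitem{KS} R. Killip, M. Stoiciu, Eigenvalue statistics for CMV matrices: from
Poisson to clock via random matrix ensembles, Duke Math. J. 146 (2009).

\bibitem{KP} K. Kyt\"ol\"a, E. Peltola, Conformally covariant boundary correlation
functions with a quantum group, J. Eur. Math. Soc. 22 (2020).

\bibitem{LV} J. Lenells, F. Viklund, Schramm's formula and the Green's function
for multiple SLE, arXiv:1701.03698.

\bibitem{MS} J. Miller, S. Sheffield, Imaginary geometry I: interacting SLEs,
Probab. Theory Related Fields 164 (2016).

\bibitem{N} M. N. Najafi, Left passage probability of $\SLE(\kappa,\rho)$,
arXiv:1205.6851.

\bibitem{P} A. Poncelet, Schramm's formula for multiple loop-erased random walks,
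arXiv:1801.03126.

\bibitem{S} O. Schramm, A percolation formula, Electron. Comm. Probab. 6 (2001).

\bibitem{SV} A. N. Sergeev, A. P. Veselov, Deformed quantum Calogero--Moser
problems and Lie superalgebras, Comm. Math. Phys. 245 (2004).

\bibitem{T} J. Teschner, On the Liouville three-point function, Phys. Lett. B 363
(1995).

\end{thebibliography}

\end{document}
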